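\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Scaling Laws and Regularity: A Short Proof]{Scaling Laws and the
Regularity of Convex Integration Solutions in Shape-Memory Alloys:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"uland, Taylor and Zillinger proved that a lower scaling bound for a
multi-well energy with a surface term limits the Sobolev regularity of
stress-free deformations. We give a short proof of their theorem. The
displacement is set to zero in a thin boundary strip and then mollified, and
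one application of Plancherel's theorem bounds both the elastic and the surface
energy. No smooth cut-off, Littlewood--Paley decomposition or fractional
Poincar\'e inequality is needed. The argument also excludes the endpoint
exponent and applies to Lipschitz domains.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When a shape-memory alloy is cooled, its crystal lattice becomes less symmetric
and can settle into any of several variants of martensite. These variants mix
in fine patterns. In the theory of Ball and James \cite{BJ87} they are
represented by a set $K\subset\R^{n\times n}$ of \emph{energy wells}, typically
$K=\bigcup_{j=1}^m SO(n)U_j$. This note concerns the link between two ways of
studying the resulting microstructures.

\subsection{The $m$-well problem}

The first is to look for \emph{stress-free} deformations $u$ of a body
$\Omega\subset\R^n$ with affine data $M\in\R^{n\times n}$, that is, for
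solutions of
\begin{align}
\label{eq:incl}
\nabla u\in K \mbox{ a.e. in } \Omega,\qquad
\nabla u=M \mbox{ a.e. in } \R^n\setminus\overline{\Omega}.
\end{align}
Here the answer depends on regularity. For the two-well problem, convex
integration produces many Lipschitz solutions \cite{MS99}, whereas stress-free
deformations with $\nabla u\in BV$ are locally simple laminates \cite{DM95}.
In several models flexibility survives at a positive order of fractional
differentiability of $\nabla u$ \cite{RZZ18,DPR19}. One would like to know how
large this order can be.

\subsection{Surface energies and scaling laws}

The second is to allow stress, charge for oscillations, and determine how
\begin{align}
\label{eq:energy}
E_{\epsilon}
=\inf_{\nabla y=M \text{ a.e. in } \R^n\setminus\overline{\Omega}}
\left\{\int_{\Omega}\dist^2(\nabla y,K)\,dx
+\epsilon^2\int_{\Omega}|\nabla^2 y|^2\,dx\right\}
\end{align}
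behaves as $\epsilon\to0$. Such \emph{scaling laws} go back to Kohn and
M\"uller \cite{KM94}; see \cite{RTTZ25,CM26,HMR26} for recent results on
related energies. Our competitors will be smooth and affine outside a compact
subset of $\Omega$, so the regularity class chosen for $y$ in
\eqref{eq:energy} plays no role.

\subsection{The main result}

R\"uland, Taylor and Zillinger \cite[Theorem 1]{RTZ19} showed that a lower
bound for \eqref{eq:energy} restricts the regularity of all solutions of
\eqref{eq:incl}. We prove their theorem in the following form.

\begin{thm}
\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, let
$K\subset\R^{n\times n}$ be non-empty and let $M\in\R^{n\times n}$. Suppose
that, for some $c,\epsilon_0>0$ and $\mu\in(0,\frac12)$,
\begin{align}
\label{eq:lower}
E_{\epsilon}\geq c\,\epsilon^{2\mu}
\quad\mbox{for all }\epsilon\in(0,\epsilon_0).
\end{align}
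Let $u$ solve \eqref{eq:incl}, and let $b\in\R^n$ and $s\in\R$ be such that
$v(x):=u(x)-Mx-b$ satisfies
\begin{align*}
v\in H^{1+s}(\R^n),\qquad \supp(v)\subset\overline{\Omega},\qquad
\nabla v\in L^{\infty}(\R^n).
\end{align*}
Then $s<\mu$.
\end{thm}

In \cite{RTZ19} the domain is $C^{1,1}$ and the conclusion is $s\leq\mu$.
These improvements are by-products; the purpose of this note is to simplify
the proof.

We keep the strategy of \cite{RTZ19}, which is to regularise $v$ at scale
$\epsilon$ and to test \eqref{eq:energy} with the result. The proof given
there, the only one we know of, first removes the high frequencies of $v$. This
destroys the boundary condition, which is then restored by a smooth cut-off.
The product rule creates three error terms. These are controlled by Bernstein
estimates and a fractional Poincar\'e inequality, which is derived from the
Caffarelli--Silvestre extension.

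We instead cut first, with a characteristic function, and mollify afterwards.
The competitor is then a single convolution, and the boundary enters only
through the $L^2$ norm of the piece that was cut off.

\subsection{Outline of the article}

Section \ref{sec:rigidity} contains the proof of Theorem \ref{thm:main},
followed by a version for other surface energies. Section \ref{sec:discuss}
records where the ingredients come from and mentions related constructions.

\section{Rigidity from Scaling Laws}
\label{sec:rigidity}

The following count explains why a discontinuous cut is harmless. Since $v$ is
Lipschitz and vanishes on $\p\Omega$, cutting it at distance $2\epsilon$ from
the boundary creates a jump of height $O(\epsilon)$. Mollification at scale
$\epsilon$ turns the jump into a layer of bounded energy density and of volume
$O(\epsilon)$. As $\mu<\frac12$, this cost is negligible compared with
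$\epsilon^{2\mu}$.

\subsection{Function spaces and notation}
\label{sec:notation}

We write $\hat f$ for the unitary Fourier transform, so that
$f\in H^t(\R^n)$ means $(1+|\xi|^2)^{t/2}\hat f\in L^2(\R^n)$. All norms are
taken over $\R^n$, and $B_\delta$ is the ball of radius $\delta$ about the
origin. We fix $\rho\in C_c^{\infty}(B_1)$ with $\int\rho\,dx=1$ and put
$\rho_{\epsilon}(x)=\epsilon^{-n}\rho(x/\epsilon)$. Constants $C$ may depend
on $\Omega$, $\rho$ and $v$, but not on $\epsilon\in(0,1)$.

The boundary strip
\begin{align*}
S_{\epsilon}:=\{x\in\Omega:\ \dist(x,\p\Omega)<2\epsilon\}
\end{align*}
satisfies $|S_{\epsilon}|\leq C\epsilon$. Indeed, $\p\Omega$ is a finite union
of bounded Lipschitz graphs, so it is covered by $C\epsilon^{1-n}$ balls of
radius $\epsilon$, and the concentric balls of radius $3\epsilon$ cover
$S_{\epsilon}$.

\subsection{Proof of Theorem \ref{thm:main}}
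\label{sec:proof}

\begin{proof}
Suppose that $s\geq\mu$, so that $v\in H^{1+\mu}(\R^n)$. We show that
$\epsilon^{-2\mu}E_{\epsilon}\to0$ as $\epsilon\to0$.

\medskip
\emph{Step 1: The competitor.} Set
\begin{align}
\label{eq:competitor}
r:=\chi_{S_{\epsilon}}v,\qquad w:=\rho_{\epsilon}\ast(v-r).
\end{align}
The function $v$ is Lipschitz and vanishes outside $\overline{\Omega}$, hence
also on $\p\Omega$. Together with $|S_{\epsilon}|\leq C\epsilon$ this gives
\begin{align}
\label{eq:r}
\|r\|_{L^{\infty}}\leq C\epsilon,\qquad \|r\|_{L^2}^2\leq C\epsilon^3 .
\end{align}
The support of $v-r$ lies in $\Omega$ at distance at least $2\epsilon$ from
$\p\Omega$. Thus $w\in C_c^{\infty}(\Omega;\R^n)$, and $y=Mx+b+w$ is admissible
in \eqref{eq:energy}. Since $M+\nabla v\in K$ a.e.\ in $\Omega$,
\begin{align}
\label{eq:test}
E_{\epsilon}\leq\|\nabla w-\nabla v\|_{L^2}^2
+\epsilon^2\|\nabla^2w\|_{L^2}^2 .
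\end{align}

\emph{Step 2: Conclusion.} With $\zeta=\epsilon\xi$ we have
$\hat w=m(\zeta)(\hat v-\hat r)$, where $m=(2\pi)^{n/2}\hat\rho$ is a Schwartz
function and $m(0)=1$. Therefore
\begin{align*}
|\xi||\hat w-\hat v|+\epsilon|\xi|^2|\hat w|
&\leq\big(|1-m(\zeta)|+|\zeta||m(\zeta)|\big)\,|\xi||\hat v|
+\big(|\zeta|+|\zeta|^2\big)|m(\zeta)|\,\epsilon^{-1}|\hat r|\\
&\leq C\min\{1,|\zeta|\}\,|\xi||\hat v|+C\epsilon^{-1}|\hat r| .
\end{align*}
We square and integrate in $\xi$. By Plancherel's theorem, \eqref{eq:test} and
\eqref{eq:r},
\begin{align*}
\epsilon^{-2\mu}E_{\epsilon}
\leq C\int_{\R^n}
\frac{\min\{1,\epsilon|\xi|\}^2}{(\epsilon|\xi|)^{2\mu}}\,
|\xi|^{2+2\mu}|\hat v|^2\,d\xi+C\epsilon^{1-2\mu}.
\end{align*}
The fraction is at most one and tends to zero for each $\xi\neq0$, while
$|\xi|^{2+2\mu}|\hat v|^2$ is integrable. By dominated convergence and
$\mu<\frac12$, the right hand side tends to zero. This contradicts
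\eqref{eq:lower}.
\end{proof}

\subsection{Variations on Theorem \ref{thm:main}}
\label{sec:var}

The same competitor handles the other surface energies of \cite{RTZ19}. For
$1\leq p\leq2$, let $E_{\epsilon,p}$ be defined as in \eqref{eq:energy} with
the surface term $\epsilon^p\int_{\Omega}|\nabla^2y|^p\,dx$. For $p=1$ the
integral is read as the total variation of $\nabla y$ in $\Omega$. Write
$D_hf(x)=f(x-h)-f(x)$. For $0<s<1$, the space $W^{s,p}(\R^n)$ consists of those
$f\in L^p(\R^n)$ for which $h\mapsto|h|^{-n-sp}\|D_hf\|_{L^p}^p$ is integrable.

\begin{prop}
\label{prop:p}
Let $1\leq p\leq2$ and $0<s<1$. In the hypotheses of Theorem \ref{thm:main},
replace $E_{\epsilon}$ by $E_{\epsilon,p}$ and $v\in H^{1+s}(\R^n)$ by
$\nabla v\in W^{s,p}(\R^n)$. Then $sp<2\mu$.
\end{prop}

\begin{proof}
Take $r$ and $w$ from \eqref{eq:competitor}. Since $\rho_{\epsilon}$ has
integral one and $\p_j\rho_{\epsilon}$ has integral zero,
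\begin{align*}
\nabla w-\nabla v
&=\int_{B_{\epsilon}}\rho_{\epsilon}(h)\,D_h\nabla v\,dh
-\nabla(\rho_{\epsilon}\ast r),\\
\p_j\nabla w
&=\int_{B_{\epsilon}}\p_j\rho_{\epsilon}(h)\,D_h\nabla v\,dh
-\p_j\nabla(\rho_{\epsilon}\ast r).
\end{align*}
In the terms containing $r$ we put all derivatives on $\rho_{\epsilon}$.
Minkowski's integral inequality then gives, for $1\leq q\leq\infty$,
\begin{align*}
\|\nabla w-\nabla v\|_{L^q}+\epsilon\|\nabla^2w\|_{L^q}
\leq C\epsilon^{-n}\int_{B_{\epsilon}}\|D_h\nabla v\|_{L^q}\,dh
+C\epsilon^{-1}\|r\|_{L^q}.
\end{align*}
For $q=\infty$ the right hand side is at most $C$, by \eqref{eq:r}. As
$p\leq2$, it follows that $\dist^2(M+\nabla w,K)\leq C|\nabla w-\nabla v|^p$
a.e.\ in $\Omega$. Now take $q=p$. Jensen's inequality and
$\|r\|_{L^p}^p\leq C\epsilon^p|S_{\epsilon}|\leq C\epsilon^{p+1}$ yield
\begin{align*}
E_{\epsilon,p}
\leq C\epsilon^{-n}\int_{B_{\epsilon}}\|D_h\nabla v\|_{L^p}^p\,dh+C\epsilon
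\leq C\epsilon^{sp}\int_{B_{\epsilon}}
\frac{\|D_h\nabla v\|_{L^p}^p}{|h|^{n+sp}}\,dh+C\epsilon .
\end{align*}
The last integral tends to zero with $\epsilon$. Hence $sp\geq2\mu$ would give
$E_{\epsilon,p}=o(\epsilon^{2\mu})$, contrary to the assumed lower bound.
\end{proof}

\begin{rmk}
Since $B^s_{1,1}=W^{s,1}$ for $0<s<1$, and since these scales of spaces
decrease as $s$ grows, Proposition \ref{prop:p} contains
\cite[Propositions 2.2 and 2.3]{RTZ19} and excludes their endpoints. We read
the regularity hypothesis in the second of these as $\nabla v\in W^{s,p}$,
which is the form used in its proof.
\end{rmk}

\section{Discussion and Summary}
\label{sec:discuss}

\subsection{Relation to earlier arguments}

None of the individual tools is new. Restricting a function to an inner set and
then mollifying is a textbook way of producing test functions. Offsetting a
factor $\epsilon^{-1}$ by smallness near the boundary is the mechanism in the
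usual proof that functions with zero trace belong to $W^{1,p}_0$
\cite[Section 5.5]{E10}. The volume bound for the strip is also used in
\cite{RTZ19}, and the Lipschitz bound for $v$ in the strip appears there in the
estimate of the elastic energy for the sharp interface model. The difference
formulas for mollifiers in Section \ref{sec:var} are familiar from the work of
Constantin, E and Titi \cite{CET94} on Onsager's conjecture.

There are other ways to mollify while keeping boundary values. Ern and Guermond
\cite{EG16} shift along a transversal vector field, and R\"uland, Tissot,
Tribuzio and Zillinger \cite{RTTZ25} combine rescaling with convolution to pass
from sharp to diffuse interface constructions. The competitor
\eqref{eq:competitor} requires no such change of variables.

\subsection{Summary}

For $\mu<\frac12$, the fractional regularity of $v$ is not needed to deal with
the boundary condition: the Lipschitz bound alone makes the cost of the strip
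$O(\epsilon)$. If the strip is removed before smoothing, Theorem
\ref{thm:main} reduces to \eqref{eq:r} and one pointwise inequality between
Fourier transforms.

\end{document}
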